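\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ded}{\operatorname{ded}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}

\title{Generic expansion and non-forking spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-forking spectrum of a countable theory, which counts the types over a model of size $\lambda$ that do not fork over a submodel of size $\kappa$. We prove that for every ordinal $1\leq\alpha<\omega_1$ there is a theory whose spectrum is $\lambda^{\beth_\alpha(\kappa)}$ for all $\lambda\geq\beth_\alpha(\kappa)$. Thus there are uncountably many non-forking spectra, which settles a problem left open by Chernikov, Kaplan, and Shelah. We also show that these examples are cofinal among the spectra that fail to reach $\ded\lambda$. The theories are built by iterating a generic expansion, adding at each stage circular orders which make a formula fork unless the base contains a witness of a prescribed kind.
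\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Counting types is one of the oldest ways of comparing theories, and it has very few possible outcomes. Keisler \cite{Kei76}, building on work of Shelah, showed that the function bounding the number of types over a model of size $\kappa$ of a countable theory is one of six: $\kappa$, $\kappa+2^{\aleph_0}$, $\kappa^{\aleph_0}$, $\ded\kappa$, $(\ded\kappa)^{\aleph_0}$, or $2^\kappa$. To see finer distinctions among unstable theories, one can count only the generic extensions of types. This leads to the \emph{non-forking spectrum} $f_T(\kappa,\lambda)$, which bounds the number of types over a model of size $\lambda$ that do not fork over a submodel of size $\kappa$. Keisler's function is the diagonal $f_T(\kappa,\kappa)$.

The non-forking spectrum was introduced by Chernikov, Kaplan, and Shelah \cite{CKS}, who set out to classify its possible values. For $\lambda$ much larger than $\kappa$, they found theories with spectra
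\[
\kappa,\quad \kappa^{\aleph_0},\quad \ded\kappa,\quad (\ded\kappa)^{\aleph_0},\quad 2^{2^\kappa},\quad \lambda,\quad \lambda^{\aleph_0},\quad \ded\lambda,\quad (\ded\lambda)^{\aleph_0},\quad 2^\lambda,
\]
and they showed that several of the gaps in this list contain no further spectra. They also showed that a spectrum which exceeds $\lambda^{<\beth_{\omega_1}(\kappa)}$ must reach $\ded\lambda$. They left open what happens between $\lambda^{\aleph_0}$ and $\ded\lambda$, and with it the question of whether Keisler's theorem has an analogue here, that is, whether there are only finitely many spectra. We show in ZFC that this interval contains at least $\aleph_1$ spectra.

Our method has features in common with the work of Kruckman and Ramsey \cite{KR} on the generic expansions of Winkler \cite{Win}. They obtain built-in Skolem functions by iterating a generic expansion $\omega$ times, adding at each stage a new symbol for each formula of the previous stage \cite[Section 4.3]{KR}. Since the new symbols are generic, any consistent partial diagram can be completed. This lets them prove independence statements, including non-dividing, by prescribing the diagrams that are needed and filling in the rest arbitrarily \cite[Section 3]{KR}. They use this to show that independence is preserved in an expansion. We use similar steps to build an expansion in which forking behaves as we choose.

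In Section~\ref{sec:spectra}, we review the definitions and prove a uniform version of the bound from \cite{CKS}. Either $f_T$ reaches $\ded\lambda$, or there is a single countable ordinal $\alpha$ such that $f_T(\kappa,\lambda)\leq\lambda^{\beth_\alpha(\kappa)}$ for all $\kappa$ and $\lambda$ (Theorem~\ref{thm:dichotomy}). The method of that section is the one in \cite{CKS}, and the later constructions do not depend on it.

In Section~\ref{sec:theory}, we construct a theory $T_\alpha$ for each $1\leq\alpha<\omega_1$. The symbols added at each stage are circular orders on definable sets. This device is the \emph{circularization} of \cite{CKS}, which makes a formula fork when it has no solution in the base model. What is new is that we put additional \emph{marks} on each circle. A mark from the base switches the forking off, and we can prescribe when such a mark exists. We arrange that a non-forking type may fail to be invariant, but only on a set whose size is limited by a transfinite version of the Erd\H{o}s--Hajnal bound for shift graphs \cite{EH}.

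In Section~\ref{sec:compute}, we compute the spectrum of $T_\alpha$ exactly (Theorem~\ref{thm:main}). It follows that there are uncountably many spectra, that every countable ordinal is needed in the uniform bound, and that $\lambda^{<\beth_{\omega_1}(\kappa)}$ is not itself a spectrum (Corollaries~\ref{cor:many} and~\ref{cor:cofinal}).

\section{Non-forking and splitting}\label{sec:spectra}

\subsection{Preliminaries on non-forking spectra}

Throughout, theories are complete and countable, $\M$ is a monster model, and $\kappa\leq\lambda$ are infinite cardinals. The letter $z$ always denotes a single variable, while other letters may denote finite tuples. We set $\beth_0(\kappa)=\kappa$ and $\beth_{\beta+1}(\kappa)=2^{\beth_\beta(\kappa)}$, taking suprema at limits. Note that
\[
\sum_{\gamma<\beta}\beth_{\gamma+1}(\kappa)=\beth_\beta(\kappa)\qquad\text{for }1\leq\beta<\omega_1.
\]
We write $\ded\lambda$ for the supremum of the number of cuts in a linear order of size $\lambda$. Recall that $\lambda<\ded\lambda\leq 2^\lambda$.

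\begin{defn}[\cite{CKS}]
The \emph{non-forking spectrum} $f_T(\kappa,\lambda)$ is the supremum, over all $M\prec N\models T$ with $|M|\leq\kappa$ and $|N|\leq\lambda$, of the number of types $p\in S_1(N)$ which do not fork over $M$.
\end{defn}

We use three standard properties of forking, valid in any theory (see \cite{TZ}). A partial type which does not fork over $M$ extends to a complete type, over any larger set, which does not fork over $M$. A global type which does not divide over $M$ does not fork over $M$. And a global type which is finitely satisfiable in $M$ is $M$-invariant. We also need the following two results.

\begin{fact}[\cite{Mor}, see also \cite{Kei71}]\label{fact:morley}
Let $\sigma$ be a sentence of $L_{\omega_1\omega}$ with a distinguished unary predicate. Suppose that for every $\alpha<\omega_1$ there is an infinite $\kappa$ such that $\sigma$ has a model of size $\beth_\alpha(\kappa)$ in which the predicate has size $\kappa$. Then $\sigma$ has models of every infinite size in which the predicate is countable.
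\end{fact}

\begin{fact}[{\cite[Lemma 7.2.12]{TZ}}]\label{fact:extract}
For every set $A$ there is a cardinal $\theta$ with the following property. If $(a_i)_{i\in I}$ is a family of tuples of a fixed finite length, indexed by a linear order of size $\theta$, then there is an infinite $A$-indiscernible sequence, each finite increasing subsequence of which has the same type over $A$ as an increasing subsequence of $(a_i)_{i\in I}$.
\end{fact}

\subsection{A uniform bound}

\begin{defn}
Let $M\prec\M$, and let $I$ be a linear order. We call $(e_i,e_i')_{i\in I}$ a \emph{$\varphi$-splitting sequence} over $M$ if:
\begin{enumerate}
\item For all $i$, the tuples $e_i$ and $e_i'$ have the same type over $M\cup\{e_je_j'\mid j<i\}$.
\item The partial type $\{\varphi(z,e_i)\wedge\neg\varphi(z,e_i')\mid i\in I\}$ does not fork over $M$.
\end{enumerate}
\end{defn}

Both conditions depend only on the types over $M$ of the finite increasing subsequences.

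\begin{thm}\label{thm:dichotomy}
For any theory $T$, one of the following holds:
\begin{enumerate}
\item There is $\alpha<\omega_1$ such that $f_T(\kappa,\lambda)\leq\lambda^{\beth_\alpha(\kappa)}$ for all $\kappa\leq\lambda$.
\item $f_T(\aleph_0,\lambda)\geq\ded\lambda$ for all $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that there is $\alpha<\omega_1$ such that no model $M$ has a splitting sequence of length $\beth_\alpha(|M|)$. Let $M\prec N$ with $|M|\leq\kappa$ and $|N|\leq\lambda$, and put $\nu=\beth_\alpha(\kappa)$. Given $p\in S_1(N)$ which does not fork over $M$ and a formula $\varphi$, choose pairs from $N$ satisfying condition (1) of the definition, with $\varphi(z,e_i)\wedge\neg\varphi(z,e_i')\in p$, for as long as possible. This stops before $\nu$. So there is $Z\subseteq N$ of size at most $\nu$ such that whether $\varphi(z,e)\in p$ depends only on $\tp(e/Z)$. There are therefore at most $\lambda^\nu\cdot 2^{2^\nu}\leq\lambda^{\beth_{\alpha+1}(\kappa)}$ such types $p$, and (1) holds.

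Otherwise, since $T$ is countable, there is a single $\varphi$ such that for every $\alpha<\omega_1$, some model $M$ has a $\varphi$-splitting sequence of length $\beth_\alpha(|M|)$.

\textbf{Claim}: There is a countable model $M$ with $\varphi$-splitting sequences of every length.

\emph{Proof of claim}: Given $\alpha$, take $M$ and a sequence as above, inside a model $N\succ M$ of size $\beth_\alpha(|M|)$. Index the sequence by the elements of $N$. Expand $N$ by a predicate for $M$, the ordering of the indices, and functions giving the entries of $e_i$ and $e_i'$.

By compactness, a formula $\chi(z,d)$ forks over $M$ if and only if there are formulas $\psi_1,\dots,\psi_r$ and $k<\omega$ for which the following holds. For every $n$, every finite set of formulas $\Delta$, and every tuple $m$ from $M$, there are $(c^j_i)_{j\leq r,\,i<n}$ such that $\chi(z,d)$ implies $\bigvee_j\psi_j(z,c^j_0)$, and for each $j$, the tuples $c^j_i$ have the same $\Delta$-type over $m$ and $\{\psi_j(z,c^j_i)\mid i<n\}$ is $k$-inconsistent. This is a countable disjunction of countable conjunctions of first-order formulas in the expanded language.

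So a single sentence of $L_{\omega_1\omega}$ says that $M\prec N\models T$ and that the sequence is a $\varphi$-splitting sequence over $M$. By Fact~\ref{fact:morley}, there is a countable $M$ with a $\varphi$-splitting sequence indexed by a linear order large enough for Fact~\ref{fact:extract}. We obtain an $M$-indiscernible $\varphi$-splitting sequence, which can be stretched to any length. \qed

Let $(e_i,e_i')_{i<\lambda^+}$ be a $\varphi$-splitting sequence over this $M$, and let $J$ be a linear order of size $\lambda$. We define convex sets $J_\eta\subseteq J$ for binary sequences $\eta$, starting from $J_\emptyset=J$ and taking intersections at limits. If $J_\eta$ is empty, we call $\eta$ a leaf and stop. Otherwise, we pick $q_\eta\in J_\eta$ and let $J_{\eta0}$ and $J_{\eta1}$ be the parts of $J_\eta$ strictly below and strictly above $q_\eta$. The $q_\eta$ are distinct, so at most $\lambda$ nodes are not leaves, and all nodes have length less than $\lambda^+$. Each cut of $J$ leads to a leaf, from which it can be recovered.

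Choose elementary maps $h_\eta$ over $M$, increasing with $\eta$, where $h_\eta$ is defined on the pairs $(e_j,e_j')$ with $j$ less than the length of $\eta$. If $\eta$ has length $i$ and is not a leaf, condition (1) of the definition lets us arrange that $h_{\eta1}(e_i)=h_{\eta0}(e_i')$. For each leaf $\eta$, the formulas $\varphi(z,h_\eta(e_j))\wedge\neg\varphi(z,h_\eta(e_j'))$ form a partial type which does not fork over $M$. These partial types are pairwise contradictory, and their parameters lie in a model of size $\lambda$ containing $M$. So $f_T(\aleph_0,\lambda)$ is at least the number of cuts of $J$, and (2) holds.
\end{proof}

\section{The theories $T_\alpha$}\label{sec:theory}

From now on, we fix an ordinal $1\leq\alpha<\omega_1$.

\subsection{Small sets}

Let $L_0$ be the language with binary relations $<$ and $R$, a unary relation $P$, and, for $k\geq1$ and $\beta<\alpha$, a $(k+1)$-ary relation $H_k$ and a $k$-ary relation $U_{k,\beta}$. Let $\K_0$ be the class of $L_0$-structures in which $<$ is a linear order and, for each $k$, the relations $U_{k,\beta}$ are pairwise disjoint. The relation $R$ will not be used until Section~\ref{sec:compute}.

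If $U_{k,\beta}(s)$ holds, we write $\ell(s)=\beta$ and call $\beta$ the \emph{label} of $s$. Increasing tuples are always nonempty and strictly increasing. If $s$ has length at least $2$, then $s^-$ is $s$ without its last entry, and $s^+$ is $s$ without its first entry.

\begin{defn}\label{def:small}
Let $F$ and $C$ be subsets of a structure in $\K_0$. We say $F$ is \emph{small} over $C$ if every increasing tuple from $F$ has a label, and, for every increasing tuple $s$ from $F$ of length $k+1\geq2$:
\begin{enumerate}
\item If $\ell(s^-)=\ell(s^+)>0$, then $\ell(s)<\ell(s^-)$.
\item If $\ell(s^-)=\ell(s^+)=0$, then there is $c\in C\cap P$ such that exactly one of $H_k(c,s^-)$ and $H_k(c,s^+)$ holds.
\end{enumerate}
\end{defn}

A set is small over $C$ if and only if all of its finite subsets are. Smallness of a finite set is witnessed by a single quantifier-free $L_0$-formula with parameters from $C\cap P$, which lists the order, the labels, and the elements required by (2). The next two lemmas iterate the Erd\H{o}s--Hajnal argument for the chromatic number of shift graphs \cite{EH}.

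\begin{lem}\label{lem:smallbound}
If $F$ is small over $C$ and $|C|\leq\kappa$, then $|F|\leq\beth_\alpha(\kappa)$.
\end{lem}

\begin{proof}
We define $t(s)$ for increasing tuples $s$ from $F$, by recursion on $\ell(s)$. If $\ell(s)=0$ and $s$ has length $k$, let $t(s)=\{c\in C\cap P\mid H_k(c,s)\}$. Otherwise, let
\[
t(s)=\{(\ell(sb),t(sb))\mid b\in F,\ sb\text{ is increasing, and }\ell(sb)<\ell(s)\}.
\]
By induction on $\beta$, the function $t$ takes at most $\beth_{\beta+1}(\kappa)$ values on the tuples with label $\beta$.

We show by induction on $\beta$ that $\ell(s^-)=\ell(s^+)=\beta$ implies $t(s^-)\neq t(s^+)$. For $\beta=0$, this is condition (2). If $\beta>0$, then $\gamma=\ell(s)$ is less than $\beta$ by condition (1), so $(\gamma,t(s))\in t(s^-)$. Suppose that also $(\gamma,t(s))\in t(s^+)$. Then there is $b\in F$ such that $s^+b$ is increasing, $\ell(s^+b)=\gamma$, and $t(s^+b)=t(s)$. The increasing tuple $r=sb$ has $r^-=s$ and $r^+=s^+b$, contradicting the inductive hypothesis for $\gamma$.

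Applying this to tuples of length $2$, we see that $b\mapsto(\ell(b),t(b))$ is injective on $F$. Hence $|F|\leq\sum_{\beta<\alpha}\beth_{\beta+1}(\kappa)=\beth_\alpha(\kappa)$.
\end{proof}

\begin{lem}\label{lem:coloring}
Let $W$ be a linearly ordered set, partitioned into sets $(W_\beta)_{\beta<\alpha}$ with $|W_\beta|=\beth_{\beta+1}(\kappa)$. There is a map $h$ from the increasing tuples of $W$ to $W$ such that, for every increasing $s$ of length at least $2$:
\begin{enumerate}
\item $h(s^-)\neq h(s^+)$.
\item If $h(s^-),h(s^+)\in W_\beta$ with $\beta>0$, then $h(s)\in W_\gamma$ for some $\gamma<\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $W$ into sets $W'$ and $W''$, each meeting every $W_\beta$ in a set of size $|W_\beta|$, and fix an injection $\iota\colon W\to W''$. For $\beta>0$, the set $W'\cap\bigcup_{\gamma<\beta}W_\gamma$ has size $\beth_\beta(\kappa)$. So it has subsets $(A_u)_{u\in W_\beta}$ which are pairwise incomparable under inclusion.

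For distinct $u,v\in W$, let $g(u,v)$ be an element of $A_u\setminus A_v$ if $u,v\in W_\beta$ for some $\beta>0$, and let $g(u,v)=\iota(u)$ otherwise. Then $g(u,v)\neq g(v,w)$ whenever both are defined. Indeed, if both values are in $W'$, then only the second is in $A_v$, and if both are in $W''$, then they are $\iota(u)$ and $\iota(v)$.

Set $h(u)=u$ on tuples of length $1$, and $h(s)=g(h(s^-),h(s^+))$ on longer tuples. Since $(s^-)^+=(s^+)^-$, induction on the length shows that (1) holds and that $h$ is well-defined. Condition (2) is immediate from the definition of $g$.
\end{proof}

\subsection{Iterating the generic expansion}

A \emph{circular order} on a set is the ternary relation obtained by bending a linear order into a circle. Circular orders are axiomatized by universal sentences. A circular order can be cut at any of its points, giving a linear order which begins with that point. It follows that two circular orders which agree on their intersection have a common extension: cut both at a common point, if there is one, and amalgamate the linear orders. Any circular order also extends to any larger set.

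For tuples $e$ and $e'$ of the same length, let
\[
\mov(e,e')=\bigcup\{\{e(t),e'(t)\}\mid e(t)\neq e'(t)\},
\]
where $e(t)$ is the entry of $e$ in position $t$.

We now define countable relational languages $L_n$ and universal classes $\K_n$ of $L_n$-structures, by induction. Suppose $L_n$ and $\K_n$ are given.

\begin{defn}\label{def:excused}
An \emph{$n$-test} is a triple $\tau=(n,\varphi,k)$, where $\varphi(z,y)$ is a quantifier-free $L_n$-formula and $k\geq1$. A \emph{$\tau$-tuple} is a tuple $d=(e_1,e_1',\dots,e_k,e_k')$, where each $e_i$ and $e_i'$ has the length of $y$. We say $d$ is \emph{excused} over a set $C$ if one of the following holds:
\begin{enumerate}
\item For some $i$, the tuples $e_i$ and $e_i'$ have different quantifier-free $L_n$-types over $C\cap P$.
\item There are $b_i\in\mov(e_i,e_i')$, for $1\leq i\leq k$, such that $\{b_1,\dots,b_k\}$ is small over $C$.
\end{enumerate}
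\end{defn}

Each way of being excused is witnessed by one formula. So we may fix quantifier-free $L_n$-formulas $\theta_j(v_j;w)$, for $1\leq j<\omega$, with the following property: whenever $C\cap P\neq\emptyset$, a $\tau$-tuple $d$ is excused over $C$ if and only if $\theta_j(c;d)$ holds for some $j$ and some tuple $c$ from $C\cap P$. Adding dummy variables, we assume that each $v_j$ is nonempty.

\begin{defn}\label{def:circle}
Given an $n$-test $\tau$, we define quantifier-free $L_n$-formulas $\delta_j$, for $j<\omega$, as follows:
\begin{itemize}
\item $\delta_0(z;d)$ says that $z$ is not an entry of $d$, that the sets $\mov(e_i,e_i')$ are pairwise disjoint, and that $\varphi(z,e_i)\wedge\neg\varphi(z,e_i')$ holds for all $i$.
\item For $j\geq1$, $\delta_j(c;d)$ says that $\theta_j(c;d)$ holds, that every entry of $c$ is in $P$, and that no entry of $c$ is an entry of $d$.
\end{itemize}
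For a $\tau$-tuple $d$ in a structure $A$, let
\[
D^A_\tau(d)=\{(j,c)\mid j<\omega\text{ and }A\models\delta_j(c;d)\}.
\]
We call $(j,c)$ a \emph{point} of \emph{kind} $j$. The points of kind $j\geq1$ are called \emph{marks}. We identify the point $(0,u)$ with the element $u$.
\end{defn}

Let $L_{n+1}$ be $L_n$ together with a relation symbol $O_{\tau,i,j,l}(v,v',v'';w)$ for each $n$-test $\tau$ and all $i,j,l<\omega$. Let $\K_{n+1}$ be the class of expansions $A$ of structures in $\K_n$ such that, for every $n$-test $\tau$ and every $\tau$-tuple $d$,
\[
\{((i,c),(j,c'),(l,c''))\mid A\models O_{\tau,i,j,l}(c,c',c'';d)\}
\]
is a circular order on $D^A_\tau(d)$. In particular, these relations hold only of points of $D^A_\tau(d)$. The requirement is expressed by universal sentences. Finally, let $L=\bigcup_nL_n$, and let $\K$ be the class of $L$-structures satisfying all of these axioms. We allow the empty structure.

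A sublanguage $L'\subseteq L$ is \emph{closed} if it contains $<$ and if, for each test $\tau$, there is $J_\tau\subseteq\omega$ such that $O_{\tau,i,j,l}\in L'$ exactly when $i,j,l\in J_\tau$, and $\delta_j$ is an $L'$-formula for all $j\in J_\tau$. Every finite subset of $L$ is contained in a finite closed sublanguage. We write $\K(L')$ for the class defined by those axioms of $\K$ which mention only $L'$. For a structure in $\K(L')$, the set $D_\tau(d)$ is understood to contain only the points of kinds in $J_\tau$.

The next lemma plays the role of the completion of flat diagrams in \cite[Section 3.1]{KR}.

\begin{lem}\label{lem:amalgam}
Let $L'$ be closed. Suppose $A\in\K$ and $B\in\K(L')$ induce the same $L'$-structure on $A\cap B$. Then there is a structure in $\K$ with domain $A\cup B$ which extends $A$ and whose $L'$-reduct extends $B$.

Moreover, given a $\tau$-tuple $d$ from $A\cap B$ and a circular order on $D^A_\tau(d)\cup D^B_\tau(d)$ extending the two given ones, we may arrange that the new circular order on $D_\tau(d)$ extends it.
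\end{lem}

\begin{proof}
We define the $L_n$-structure on $A\cup B$ by induction on $n$. For $n=0$, amalgamate the linear orders, and let each other relation hold only where it holds in $A$ or in $B$. The relations $U_{k,\beta}$ remain disjoint.

Given the $L_n$-structure, the sets $D_\tau(d)$ for $n$-tests $\tau$ are determined. Since the $\delta_j$ are quantifier-free, $D_\tau(d)$ contains $D_\tau^A(d)$ when $d$ is from $A$, and it contains $D^B_\tau(d)$ when $d$ is from $B$. The circular orders on these subsets agree on their intersection. Choose any circular order on $D_\tau(d)$ extending those which are present. The choices for different pairs $(\tau,d)$ do not constrain each other, which also gives the last statement.
\end{proof}

\begin{prop}\label{prop:qe}
There is a complete $L$-theory $T_\alpha$ with quantifier elimination such that $\K$ is the class of substructures of models of $T_\alpha$.
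\end{prop}

\begin{proof}
Let $L'$ be finite and closed. By Lemma~\ref{lem:amalgam} with $A=\emptyset$, every member of $\K(L')$ expands to a member of $\K$. A second application shows that $\K(L')$ has amalgamation. So its finite members form a Fra\"iss\'e class in a finite relational language. The theory $T(L')$ of the Fra\"iss\'e limit is complete, has quantifier elimination, and is axiomatized by the axioms of $\K(L')$ together with the one-point extension axioms.

Let $T_\alpha$ be the union of the theories $T(L')$. By Lemma~\ref{lem:amalgam}, any instance of an extension axiom over a member of $\K$ can be realized in a larger member of $\K$. Taking unions of chains, every member of $\K$ embeds in a model of $T_\alpha$. Completeness and quantifier elimination follow because every formula belongs to some finite closed sublanguage.
\end{proof}

\subsection{Forking}

For the rest of the paper, $\M$ is a monster model of $T_\alpha$. The proof of the next lemma is the usual argument that a circular order forks over a set containing none of its points, as in \cite{CKS}.

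\begin{lem}\label{lem:forking}
Let $M\prec\M$, let $\tau=(n,\varphi,k)$ be a test, and let $d=(e_1,e_1',\dots,e_k,e_k')$ be a $\tau$-tuple with $e_1\equiv_Me_1'$. If $d$ is not excused over $M$, then $\delta_0(z;d)$ forks over $M$.
\end{lem}

\begin{proof}
Let $A$ be the substructure consisting of $M$ and the entries of $d$. No point of $D_\tau(d)$ uses an entry of $d$, so a point of $D^A_\tau(d)$ would have all its entries in $M$. It cannot have kind $0$, since $e_1\equiv_Me_1'$. It cannot be a mark, since $d$ is not excused over $M$. Thus $D^A_\tau(d)=\emptyset$.

In particular, every realization $u$ of $\delta_0(z;d)$ lies outside $M$, so $z=u$ divides over $M$. If there is at most one realization, we are done. Otherwise, write $O$ for $O_{\tau,0,0,0}$, and choose distinct realizations $u$ and $v$. Then $\delta_0(z;d)$ implies
\[
z=u\ \vee\ z=v\ \vee\ O(u,z,v;d)\ \vee\ O(v,z,u;d).
\]
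By symmetry, it suffices to show that $O(u,z,v;d)$ divides over $M$.

Let $B_m=A\cup\{u_m,v_m\}$, for $m<\omega$, be copies of $A\cup\{u,v\}$ which are disjoint over $A$, with $(u_0,v_0)=(u,v)$. Starting with $A_0=B_0$, we use Lemma~\ref{lem:amalgam} to amalgamate $A_m$ and $B_{m+1}$ into $A_{m+1}$. The sets $D^{A_m}_\tau(d)$ and $D^{B_{m+1}}_\tau(d)$ are disjoint, because $D^A_\tau(d)$ is empty. So we may cut the first at $u_0$, cut the second at $u_{m+1}$, and place the second after the first.

In the union of the $A_m$, the points $u_0,v_0,u_1,v_1,\dots$ appear in this circular order. Embed the union in $\M$ over $B_0$. By quantifier elimination, $u_mv_md\equiv_Muvd$ for all $m$. The formulas $O(u_m,z,v_m;d)$ define pairwise disjoint arcs, as desired.
\end{proof}

\section{The spectrum of $T_\alpha$}\label{sec:compute}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
$f_{T_\alpha}(\kappa,\lambda)\leq\lambda^{\beth_\alpha(\kappa)}$.
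\end{prop}

\begin{proof}
Let $\nu=\beth_\alpha(\kappa)$, and let $M\prec N$ with $|M|\leq\kappa$ and $|N|\leq\lambda$. At most $\lambda$ types are realized in $N$. So consider $p\in S_1(N)$ which is not realized in $N$ and does not fork over $M$. Fix a quantifier-free formula $\varphi(z,y)$, say in $L_n$.

Call a pair $(e,e')$ of tuples from $N$ \emph{split} if $e\equiv_Me'$ and $\varphi(z,e)\wedge\neg\varphi(z,e')\in p$. For such a pair, $\mov(e,e')$ is finite and nonempty. Choose a maximal family $(e_i,e_i')_{i\in I}$ of split pairs for which the sets $\mov(e_i,e_i')$ are pairwise disjoint.

\textbf{Claim}: $|I|\leq\nu$.

\emph{Proof of claim}: Let $I_0\subseteq I$ have finite size $k\geq1$, let $\tau=(n,\varphi,k)$, and let $d$ be the $\tau$-tuple listing the pairs indexed by $I_0$. Then $\delta_0(z;d)\in p$, so $d$ is excused over $M$ by Lemma~\ref{lem:forking}. Clause (1) of Definition~\ref{def:excused} fails, so clause (2) holds.

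Thus the set of $(b_i)_{i\in I}$ in $\prod_{i\in I}\mov(e_i,e_i')$ for which $\{b_i\mid i\in I_0\}$ is small over $M$ is nonempty. It is closed in the product topology, and it shrinks as $I_0$ grows. By compactness of the product, there is a single choice of $(b_i)_{i\in I}$ which works for all finite $I_0$. The $b_i$ are distinct and form a set which is small over $M$, so Lemma~\ref{lem:smallbound} applies. \qed

Let $Z=\bigcup_{i\in I}\mov(e_i,e_i')$, so that $|Z|\leq\nu$. Write $e\sim e'$ if $e\equiv_Me'$ and $\mov(e,e')\cap Z=\emptyset$. This is an equivalence relation, and the class of $e$ is determined by $\tp(e/M)$ together with the positions and values of the entries of $e$ which lie in $Z$. Since $\alpha\geq1$, there are at most $2^\kappa\cdot\nu=\nu$ classes.

By maximality of the family, whether $\varphi(z,e)\in p$ depends only on the class of $e$. So the $\varphi$-part of $p$ is determined by $Z$ and a set of classes, which leaves at most $\lambda^\nu\cdot2^\nu=\lambda^\nu$ possibilities. There are countably many formulas $\varphi$, and $T_\alpha$ has quantifier elimination, so there are at most $\lambda^\nu$ types $p$.
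\end{proof}

\subsection{Constructing non-forking types}

In this subsection, we fix a model $M\prec\M$, an elementary extension $\M^*\succ\M$, and a nonempty set $Q\subseteq P(\M^*)\setminus\M$ such that $\tp(Q/\M)$ is $M$-invariant. We also fix a well-ordering of the pairs $(j,c)$, where $j\geq1$ and $c$ is a finite tuple from $Q$.

For each $Y\subseteq\M$, we define a structure $\M_Y\in\K$ which extends $\M^*$ by one new element $a$. In $L_0$, we put $a$ above all other elements, and we let $R(a,b)$ hold exactly when $b\in Y$. No other relation of $L_0$ holds of a tuple containing $a$. In particular, $a\notin P$, so $a$ is never an entry of a mark.

Given the $L_n$-structure, let $\tau$ be an $n$-test and let $d$ be a $\tau$-tuple. We define the circular order on $D_\tau(d)$ as follows:
\begin{enumerate}
\item[(a)] If $a$ is an entry of $d$, order the points first by kind and then lexicographically according to $<$, and take the induced circular order.
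\item[(b)] If $a$ is not an entry of $d$ and $\delta_0(a;d)$ fails, there are no new points, and we keep the circular order of $\M^*$.
\item[(c)] If $\delta_0(a;d)$ holds, then $a$ is the only new point. If some mark of $D_\tau(d)$ has all its entries in $Q$, take the first such mark in our well-ordering and insert $a$ immediately after it. If there is none, insert $a$ anywhere.
\end{enumerate}

By Proposition~\ref{prop:qe}, the quantifier-free type of $a$ over $\M$ in $\M_Y$ determines a global type $p_Y\in S_1(\M)$. Note that $R(z,b)\in p_Y$ if and only if $b\in Y$.

The arbitrary choices in (c) are needed to define $\M_Y$ for every $Y$. The next lemma shows that they have no effect over tuples which meet $Y$ in a small set.

\begin{lem}\label{lem:canonical}
Let $Y,Y'\subseteq\M$, and let $g$ and $g'$ be finite tuples from $\M$ with the same quantifier-free $L_n$-type over $Q$. Suppose that $g(t)\in Y$ if and only if $g'(t)\in Y'$ for all $t$, and that the set of entries of $g$ in $Y$ is small over $Q$. Then the quantifier-free $L_n$-type of $ag$ in $\M_Y$ equals that of $ag'$ in $\M_{Y'}$.
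\end{lem}

\begin{proof}
We argue by induction on $n$, for all $Y$, $Y'$, $g$, and $g'$ at once. The case $n=0$ is immediate from the definition.

Suppose the hypotheses hold for $n+1$. By induction, the map $ag\mapsto ag'$ is an $L_n$-isomorphism. Let $\tau=(n,\varphi,k)$ be a test, let $d=(e_1,e_1',\dots,e_k,e_k')$ be a $\tau$-tuple with entries among those of $ag$, and let $d'$ be its image. The map carries the points of $D_\tau(d)$ with entries in $ag$ bijectively to the points of $D_\tau(d')$ with entries in $ag'$. We must show that it preserves the circular order of any three distinct such points.

If $a$ is an entry of $d$, both circular orders are determined by $<$, by (a). If $a$ is not an entry of $d$ and is not one of the three points, we use that $g$ and $g'$ have the same quantifier-free $L_{n+1}$-type. So assume the points are $a$, $u$, and $v$. In particular, $\delta_0(a;d)$ holds in $\M_Y$, and $d$ is a tuple from $\M$.

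\textbf{Claim}: $d$ is excused over $Q$.

\emph{Proof of claim}: We may assume that clause (1) of Definition~\ref{def:excused} fails, so $e_i$ and $e_i'$ have the same quantifier-free $L_n$-type over $Q$ for each $i$. But $\M_Y\models\varphi(a,e_i)\wedge\neg\varphi(a,e_i')$. The entries of $e_i$ in $Y$ form a small set over $Q$, since they are among the entries of $g$. By the inductive hypothesis, applied to $e_i$ and $e_i'$ with $Y'=Y$, there must be a position $t$ at which exactly one of $e_i(t)$ and $e_i'(t)$ is in $Y$. Call that element $b_i$. Then $b_i\in\mov(e_i,e_i')$. The $b_i$ are entries of $g$ in $Y$, so they form a small set over $Q$, and clause (2) holds. \qed

Since $Q$ is disjoint from $\M$, it follows that $D_\tau(d)$ has a mark with entries in $Q$. Let $m$ be the first one. As $d$ and $d'$ have the same quantifier-free $L_n$-type over $Q$, it is also the first such mark of $D_\tau(d')$. By (c), the point $a$ comes immediately after $m$ in both circles.

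The mark $m$ differs from $u$, $v$, and their images, whose entries lie in $\M$. So the circular order of $(a,u,v)$ is that of $(m,u,v)$, and likewise for the images. These agree, because $g$ and $g'$ have the same quantifier-free $L_{n+1}$-type over $Q$.
\end{proof}

\begin{thm}\label{thm:nonforking}
If $Y\subseteq\M$ is small over $Q$, then $p_Y$ does not fork over $M$.
\end{thm}

\begin{proof}
Since $p_Y$ is a global type, it suffices to show that it does not divide over $M$. Let $\psi(z,g)\in p_Y$ be quantifier-free, and let $(g_i)_{i<\omega}$ be an $M$-indiscernible sequence in $\M$ with $g_0=g$. By invariance of $\tp(Q/\M)$, all the $g_i$ have the same type over $Q$. Let
\[
Y'=\{g_i(t)\mid i<\omega\text{ and }g(t)\in Y\}.
\]

We check that $g_i(t)\in Y'$ only if $g(t)\in Y$. It is enough to see that $g_i(t)=g_j(t')$ implies $g(t)=g(t')$. This is clear if $i=j$. If, say, $i<j$, then indiscernibility gives $g_1(t)=g_2(t')=g_0(t)=g_1(t')$, and hence $g(t)=g(t')$.

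So Lemma~\ref{lem:canonical} applies to $Y$, $Y'$, $g$, and $g_i$, for every $i$ and every $n$. It gives $\M_{Y'}\models\psi(a,g_i)$ for all $i$. Thus $\{\psi(z,g_i)\mid i<\omega\}$ is contained in $p_{Y'}$, and in particular it is consistent.
\end{proof}

Note that the set $Y'$ in this proof need not be small, and $p_{Y'}$ may fork over $M$. Only its consistency is used.

\subsection{Uncountably many spectra}

\begin{thm}\label{thm:main}
For every $1\leq\alpha<\omega_1$ and all infinite cardinals $\kappa\leq\lambda$,
\[
f_{T_\alpha}(\kappa,\lambda)=
\begin{cases}
\lambda^{\beth_\alpha(\kappa)}&\text{if }\lambda\geq\beth_\alpha(\kappa),\\
2^\lambda&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
Let $\mu=\min(\lambda,\beth_\alpha(\kappa))$, so that the claimed value is $\lambda^\mu$. The upper bound follows from Proposition~\ref{prop:upper} and the trivial bound $2^\lambda$.

For the lower bound, take $W$ and $h$ as in Lemma~\ref{lem:coloring}, with $W_0$ the power set of $\kappa$. Since $|W|=\beth_\alpha(\kappa)$, there is $V\subseteq W$ of size $\mu$. We define a structure in $\K_0$ whose domain consists of $V\times\lambda$ and distinct new elements $m_{i,r}$, for $i<\kappa$ and $r<\omega$. Order $V\times\lambda$ lexicographically, extend the order arbitrarily, and let $P$ consist of the $m_{i,r}$. For each tuple $s=((w_1,\xi_1),\dots,(w_k,\xi_k))$ with $w_1<\dots<w_k$:
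\begin{itemize}
\item Let $\ell(s)$ be the ordinal $\beta$ such that $h(w_1,\dots,w_k)\in W_\beta$.
\item If $\ell(s)=0$, let $H_k(m_{i,r},s)$ hold exactly when $i\in h(w_1,\dots,w_k)$.
\end{itemize}
No other instances of relations hold. By Lemma~\ref{lem:amalgam} and Proposition~\ref{prop:qe}, we may assume that this structure is a substructure of the $L_0$-reduct of $\M$. Choose $M\prec\M$ of size $\kappa$ containing all the $m_{i,r}$, and choose $N\prec\M$ of size $\lambda$ containing $M$ and $V\times\lambda$.

Let $Q=(q_i)_{i<\kappa}$ realize the limit of the types $\tp((m_{i,r})_{i<\kappa}/\M)$ along a non-principal ultrafilter on the indices $r<\omega$. This limit is finitely satisfiable in $M$, hence $M$-invariant. Each $q_i$ is in $P$. It is not in $\M$, since the elements $(m_{i,r})_{r<\omega}$ are distinct. For $s$ as above with $\ell(s)=0$, the relation $H_k(q_i,s)$ holds exactly when $i\in h(w_1,\dots,w_k)$.

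Now let $Y\subseteq V\times\lambda$ be the graph of a function $V\to\lambda$. The first coordinates of any increasing tuple from $Y$ are increasing, so the tuple has a label. Conditions (1) and (2) of Definition~\ref{def:small}, over $Q$, follow from conditions (2) and (1) of Lemma~\ref{lem:coloring}, respectively. So $Y$ is small over $Q$.

By Theorem~\ref{thm:nonforking}, the restriction of $p_Y$ to $N$ does not fork over $M$. This restriction determines $Y$, through the formulas $R(z,b)$. Since there are $\lambda^\mu$ choices for $Y$, we have $f_{T_\alpha}(\kappa,\lambda)\geq\lambda^\mu$.
\end{proof}

\begin{cor}\label{cor:many}
If $1\leq\alpha<\alpha'<\omega_1$, then for every $\kappa$ there are arbitrarily large $\lambda$ such that
\[
f_{T_\alpha}(\kappa,\lambda)=\lambda<f_{T_{\alpha'}}(\kappa,\lambda).
\]
In particular, countable theories have at least $\aleph_1$ different non-forking spectra.
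\end{cor}

\begin{proof}
Let $\lambda>\beth_{\alpha'}(\kappa)$ be a strong limit cardinal of cofinality $\beth_\alpha(\kappa)^+$. Then $\lambda^{\beth_\alpha(\kappa)}=\lambda$, while $\lambda^{\beth_{\alpha'}(\kappa)}\geq\lambda^{\mathrm{cf}(\lambda)}>\lambda$.
\end{proof}

Say that a spectrum $f_T$ \emph{fails to reach} $\ded\lambda$ if $f_T(\aleph_0,\lambda)<\ded\lambda$ for some $\lambda$.

\begin{cor}\label{cor:cofinal}
The spectra $f_{T_\alpha}$ are cofinal, under pointwise comparison, among the spectra which fail to reach $\ded\lambda$. There is no largest such spectrum. Moreover, no theory satisfies $f_T(\aleph_0,\lambda)=\lambda^{<\beth_{\omega_1}}$ for all sufficiently large $\lambda$.
\end{cor}

\begin{proof}
If $\lambda$ is a strong limit cardinal of cofinality greater than $\beth_{\omega_1}$, then $\lambda^{<\beth_{\omega_1}}=\lambda<\ded\lambda$. So each $f_{T_\alpha}$ fails to reach $\ded\lambda$, and so would a spectrum as in the last statement.

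If $f_T$ fails to reach $\ded\lambda$, then $f_T\leq f_{T_\alpha}$ for some $\alpha$, by Theorems~\ref{thm:dichotomy} and~\ref{thm:main} and the trivial bound $2^\lambda$. By Corollary~\ref{cor:many}, there are then arbitrarily large $\lambda$ with
\[
f_T(\aleph_0,\lambda)<f_{T_{\alpha+1}}(\aleph_0,\lambda)\leq\lambda^{<\beth_{\omega_1}}.
\]
This proves the remaining statements.
\end{proof}

\begin{rem}
We have not determined all of the non-forking spectra. In particular, our results say nothing new about the intervals above $\ded\lambda$, which collapse under GCH. Also, the theories $T_\alpha$ have the strict order property, and we leave open whether infinitely many spectra occur among the $\mathrm{NSOP}_1$ theories.
\end{rem}

\end{document}
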